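# A short proof of Kang's theorem on tunnel-number-one knots and proper power curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang classified the pairs of disjoint curves $R,\beta$ on a genus two handlebody $H$ such that $\beta$ is a proper power curve and adding a 2-handle along $R$ gives a knot exterior in $S^3$. We give a short proof of the full classification. One application of the classical wave theorem, to a suitably minimal Heegaard diagram, produces a curve from which the normal form can be read off. We also prove Kang's characterization of the resulting knots without using any classification of unknotting tunnels.

## 1. Introduction

Throughout, $H$ is a genus two handlebody with boundary $\Sigma$, and curves are simple and closed. As in [K], $R\subset\Sigma$ is a nonseparating curve, and $H[R]$ is the result of adding a 2-handle to $H$ along $R$. Knots are considered up to mirror image.

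An essential separating disc cuts $H$ into solid tori $V_A,V_B$ and cuts $\Sigma$ into one-holed tori $F_A,F_B$. The *label* of an oriented arc or curve in $F_A$ or $F_B$ is its algebraic intersection number with the meridian in that one-holed torus. A *band* is a family of parallel essential arcs.

A *proper power curve* is a curve $\beta\subset\Sigma$ that misses an essential separating disc, bounds no disc in $H$, and is not primitive in $H$. Equivalently, for some separating disc, $\beta$ lies in $F_B$ and has label $s\ge2$.

A disjoint pair $(R,\beta)$ has *form (a)* or *form (b)* if such a disc, and orientations, can be chosen so that the corresponding statement holds.

* **(a)** $R$ lies in $F_A$ and has label $1$.
* **(b)** $R\cap F_B$ is a band of $a+b$ arcs with label $s$. The set $R\cap F_A$ consists of a band of $a$ arcs with label $n$ and a band of $b$ arcs with label $n+m$.

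These are the two R-R diagrams of [K, Figure 1]. In (b), the points where $R$ enters $F_B$ are consecutive on $\partial F_B$. This forces the pattern in which the bands are joined, up to reflection and twisting about the disc.

**Theorem 1** (Kang [K, Theorem 1.1]). *Suppose that $H[R]$ embeds in $S^3$ and that $\beta$ is a proper power curve disjoint from $R$. Then $(R,\beta)$ has form (a), or it has form (b) with the following properties. Put*
$$k=a+b,\qquad p=kn+bm.$$
*Then $m\ge1$, $n\ge2$, $\gcd(m,n)=\gcd(a,b)=1$, and there is an integer $u$ with $0<u<s$ and*
$$msk-up=\pm1. \tag{$*$}$$
*Moreover, one of the following holds.*

1. *$(a,b)=(1,0)$, and $H[R]$ is the exterior of the $(n,s)$ torus knot.*
2. *$a,b>0$ and $m=1$, and $H[R]$ is the exterior of the $(p,s)$ torus knot.*
3. *$a,b>0$, $n>m>1$ and $u=1$, and $H[R]$ is the exterior of an $(msk\pm1,s)$ cable of the $(k,m)$ torus knot. Two parallel copies of $\beta$ bound the cabling annulus.*

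**Theorem 2** (Kang [K, Theorem 1.2]). *Suppose that $H[R]$ embeds in $S^3$. There is a proper power curve disjoint from $R$ if and only if $H[R]$ is the exterior of the unknot, a torus knot, or a tunnel-number-one cable of a torus knot.*

### Previous work

The only proof of Theorem 1 that I know of is Kang's. It starts from Berge's theorem on distinguished waves [B2], which specifies the wave that yields the meridian of $H[R]$. It then develops hybrid diagrams, rules for locating waves in R-R diagrams, and the "Culling Lemma". With these tools, a case analysis excludes diagrams with three bands in $F_A$.

For Theorem 2, Kang also uses the classifications of unknotting tunnels by Boileau, Rost and Zieschang [BRZ] and by Morimoto and Sakuma [MS]. The cyclic surgery theorem [CGLS] gives another way to restrict the knot types, but it does not by itself give the diagrams.

### What is new

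The theorems are Kang's, and the contribution here is the proof. Kang chooses a separating disc at the outset and analyzes all diagrams of $R$ relative to it. We construct the right disc directly, using Proposition 6. Relative to this disc, an arc of the knot's meridian occupies one of the three possible band directions in $F_A$. So the three-band case never arises, and none of the tools listed above is needed.

Apart from textbook facts, our proof of Theorem 1 quotes only the 1980 theorem of Homma, Ochiai and Takahashi that a nonstandard genus two diagram of $S^3$ has a wave somewhere. Theorem 2 uses three further standard results, stated in Section 5. No result of [K] or [B2] is assumed.

Using the wave theorem to constrain curves on a genus two Heegaard surface is an established method; see [B1], [MZ] and [LMP]. Lemmas 3 and 5 are well known. The final division into three cases follows Kang, with a triangle group in place of his Seifert fibrations. Section 5 uses standard arguments about annuli; compare [E] and [WZ].

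## 2. Standard tools

A *meridian* of a handlebody is a nonseparating curve on its boundary that bounds a disc in it. A *cut system* of a genus two handlebody is a pair of disjoint, nonparallel meridians. We write $N(\cdot)$ for a thin regular neighbourhood in $\Sigma$, and $x\cdot y$ for algebraic intersection number.

We use the following observation several times.

**(D)** *If a one-holed torus in the boundary of a genus two handlebody contains a meridian, then its boundary bounds a separating disc. The complementary one-holed torus then contains a meridian too.*

Indeed, joining two copies of the meridian disc by a strip gives the separating disc, and this disc cuts the handlebody into two solid tori.

**Lemma 3.** *Let $\Sigma$ be a boundary component of an orientable 3-manifold $Z$, and let $R$ bound a disc $D$ in $Z$. Let $F\subset\Sigma$ be an open subsurface containing $R$. Cut $Z$ along $D$, so that $F$ becomes a surface $F'$ containing two copies $D^\pm$ of $D$. Suppose that $F'$ is incompressible in the cut manifold. Then every curve $R'\subset F$ that is nonseparating in $\Sigma$ and bounds a disc in $Z$ is isotopic in $F$ to $R$.*

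*Proof.* Isotope $R'$ in $F$ to meet $R$ minimally. Choose a disc $D'$ bounded by $R'$ that meets $D$ only in arcs.

Suppose that $D\cap D'\neq\emptyset$. The boundary of an outermost subdisc of $D'$ bounds a disc in $F'$. Hence an arc of $R'$ and an arc of, say, $\partial D^+$ together bound a disc in $F'\setminus\operatorname{int}D^+$. There are no bigons between $R$ and $R'$ in $F$. So this disc contains $D^-$, and every arc of $R'$ leaving $\partial D^-$ ends on $\partial D^+$. Then $R'$ has more endpoints on $\partial D^+$ than on $\partial D^-$, which is absurd.

Thus $D\cap D'=\emptyset$, and $R'$ bounds a disc in $F'$. Since $R'$ is nonseparating, that disc contains exactly one of $D^\pm$. So $R'$ is parallel to $R$. ∎

Let $S^3=H\cup_\Sigma H'$ be a genus two Heegaard splitting. A *diagram* consists of a cut system of $H$ and a cut system of $H'$, in minimal position. A *wave* at one of its four curves $c$ is an arc $\omega\subset\Sigma$ such that:

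* the interior of $\omega$ misses all four curves;
* both ends of $\omega$ lie on $c$ and approach it from the same side;
* each of the two arcs of $c\setminus\partial\omega$ contains a crossing of the diagram.

**Theorem 4** (Homma–Ochiai–Takahashi [HOT]). *Every genus two diagram of $S^3$ with more than two crossings has a wave.*

Joining $\omega$ to each arc of $c\setminus\partial\omega$ gives two curves $c_1,c_2$, which we push apart.

**Lemma 5.** *Let $(c,c')$ be the cut system containing $c$. One of $c_1,c_2$ is isotopic to $c'$. Replacing $(c,c')$ by $(c_1,c_2)$ gives a diagram of the same splitting with fewer crossings.*

*Proof.* Cut $\Sigma$ along $c\cup c'$ to get a sphere with holes $c^\pm,c'^\pm$. Say that $\omega$ ends on $c^+$. The curves $c_1,c_2$ divide the other three holes between them. Each $c_i$ has fewer crossings than $c$, so it is not isotopic to $c$. Therefore neither encloses all three holes, and neither encloses $c^-$ alone.

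So one of them is parallel to a copy of $c'$, and the other is a band sum of $c^-$ with the other copy of $c'$. They form a cut system. Together they have only the crossings of $c$, and $c'$ has at least one crossing because $H_1(S^3)=0$. ∎

## 3. The key step

Let $\beta$ be a proper power curve of $H$, lying in one of the two one-holed tori with label $s\ge2$. Let $\alpha$ be the meridian in the other one. Then $\alpha\cup\beta$ does not separate $\Sigma$. The class of $\beta$ in $H_1(H)$ is $s$ times a primitive class. Hence $|\gamma\cdot\beta|=s$ for every cut system $(\alpha,\gamma)$ of $H$.

**Proposition 6.** *Let $S^3=H\cup_\Sigma H'$ be a Heegaard splitting, and suppose that some meridian of $H'$ meets $\beta$ at most once. Then there are a meridian $\mu$ of $H'$ and a curve $\lambda$, both transverse to $\beta$, such that*
$$|\mu\cap\beta|\le1,\qquad |\lambda\cap\beta|=1,\qquad \lambda\cap(\alpha\cup\mu)=\emptyset .$$

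*Proof.* Among all diagrams $(\alpha,\gamma;\mu,\nu)$ of the splitting with $|\mu\cap\beta|\le1$, choose one with the fewest crossings. We may take these four curves and $\beta$ in pairwise minimal position. Cut $\Sigma$ along $\alpha\cup\beta$ to get a four-holed sphere $S$, with boundary circles $\alpha^\pm,\beta^\pm$.

Since $\beta\setminus\mu$ is connected, an arc from $\beta^+$ to $\beta^-$ in $S\setminus\mu$ can be closed up to give $\lambda$. So suppose, for a contradiction, that
$$\text{no arc in } S\setminus\mu \text{ joins } \beta^+ \text{ to } \beta^-. \tag{$\dagger$}$$

*Step 1: $|\alpha\cap\mu|\ge2$, and there is a wave at $\alpha$ or at $\mu$.*

The curves $\mu,\nu$ form a basis of $H_1(H)$. Any closed curve in $S$ is homologous to a combination of $\alpha$ and $\beta$, so it is divisible by $s$ in $H_1(H)$. Hence $\mu\cap S$ consists of arcs. If $|\alpha\cap\mu|\le1$, these arcs have at most one endpoint on each boundary circle. They then do not disconnect $S$, contrary to $(\dagger)$.

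So $|\alpha\cap\mu|\ge2$. As $\nu$ also has a crossing, Theorem 4 gives a wave $\omega$. If $\omega$ were at $\gamma$ or $\nu$, Lemma 5 would give a smaller diagram still containing $\alpha$ and $\mu$. Thus $\omega$ is a wave at some $c\in\{\alpha,\mu\}$.

*Step 2: we may assume that $|\omega\cap\beta|\le1$.*

Take the endpoints of $\omega$ off $\beta$. Isotope $\omega$ to minimize $|\omega\cap\beta|$, fixing its endpoints and keeping its interior off $\alpha\cup\mu$. It may now cross $\gamma$ and $\nu$, but the isotopy classes of $c_1,c_2$ are unchanged.

Suppose that $|\omega\cap\beta|\ge2$. A subarc between consecutive intersection points lies in $S\setminus\mu$. By $(\dagger)$, both its ends lie on the same circle, say $\beta^+$. It does not cut a disc off $S$: such a disc would miss $\mu$, which has at most one endpoint on $\beta^+$, and so we could reduce $|\omega\cap\beta|$.

The subarc therefore cuts off an annulus around one other boundary circle $d$ of $S$. By minimal position, no arc of $\mu$ in this annulus has both ends on $d$. Since $\mu$ has at most one endpoint on $\beta^+$, the annulus contains at most one arc of $\mu$, and that arc spans it. If $d=\alpha^\pm$, this contradicts $|\alpha\cap\mu|\ge2$. If $d=\beta^-$, it contradicts $(\dagger)$.

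*Step 3: the contradiction.*

If $c=\alpha$, then both $c_1$ and $c_2$ meet $\beta$ at most once. But one of them is isotopic to $\gamma$, and $|\gamma\cdot\beta|=s\ge2$.

If $c=\mu$, then one arc of $\mu\setminus\partial\omega$ misses $\beta$. The corresponding curve, say $c_1$, meets $\beta$ at most once. By Lemma 5, $(\alpha,\gamma;c_1,c_2)$ contradicts the choice of diagram. ∎

## 4. Proof of Theorem 1

By Alexander's theorem, the torus $\partial H[R]$ bounds a solid torus in $S^3$. If $H[R]$ is itself a solid torus, re-embed it unknotted. In all cases $H[R]$ is then the complement of a solid torus $U$, with core a knot $K$. The union of $U$ and the 2-handle is a handlebody $H'$ with meridian $R$, and $S^3=H\cup_\Sigma H'$.

The class of $\beta$ is primitive in $H_1(\Sigma)\cong H_1(H)\oplus H_1(H')$ and divisible by $s$ in $H_1(H)$. It is therefore nonzero in $H_1(H')$. So $\partial U\setminus\beta$ is an incompressible annulus in $U$. Lemma 3, with $F=\Sigma\setminus\beta$, gives:

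**(U)** *Up to isotopy in $\Sigma\setminus\beta$, the only meridian of $H'$ disjoint from $\beta$ is $R$.*

Assume from now on that $(R,\beta)$ does not have form (a).

### 4.1. The diagram

Choose $\mu$ and $\lambda$ as in Proposition 6, with $k=|R\cdot\lambda|$ as small as possible. Put
$$F_B=N(\beta\cup\lambda),\qquad F_A=\Sigma\setminus\operatorname{int}F_B .$$
Since $\alpha\subset F_A$, observation (D) shows that $\partial F_A$ bounds a separating disc of $H$. We use this disc. The label of $\beta$ is still $\pm s$, its divisibility in $H_1(H)$.

The curve $R$ cannot be isotoped into $F_A$ in the complement of $\beta$. Otherwise its label would be $\pm1$, because $H_1(H[R])\cong\mathbb Z$, and we would have form (a). By (U), it follows that $\mu$ is not disjoint from $\beta$. So $|\mu\cap\beta|=1$, and $\mu$ consists of one arc in $F_B$ and one arc $e$ in $F_A$.

Let $G=\Sigma\setminus\operatorname{int}N(\mu\cup\beta)$. By (D), this one-holed torus contains a meridian of $H'$, and by (U) we may take it to be $R$. In particular, $(R,\mu)$ is a cut system of $H'$.

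Put $R$ in minimal position with the arc $\lambda\cap G$. In a one-holed torus, all crossings of a nonseparating curve and an arc in minimal position have the same sign. So there are exactly $k$ crossings, and $k\ge1$ because $R\not\subset F_A$. Thus $R\cap F_B$ is a band of $k$ coherently oriented arcs. They miss $\beta$, so their label is $\pm s$.

Cutting $F_A$ along $e$ gives the same surface as cutting $G$ along $\lambda$, namely an annulus. The $k$ arcs of $R\cap F_A$ all cross this annulus in the same direction. Let $x$ be one of them. Then $e$ and $x$ cut $F_A$ into a square with truncated corners. Every other arc of $R\cap F_A$ is parallel to $x$ or to a diagonal, and the diagonals have classes $x\pm e$ in $H_1(F_A,\partial F_A)$. The two diagonals cross, so at most one occurs.

Hence $R\cap F_A$ has at most two bands, and their labels differ by the label of $e$. This is form (b). If there is only one band, put $b=0$.

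### 4.2. The parameters

Orient the two meridians of $H$ so that the arcs of $R\cap F_B$ have label $s$ and so that $p=R\cdot\alpha\ge0$. Orient $\mu$ so that the label $m$ of $e$ is nonnegative, and let $u$ be the label of $\mu\cap F_B$. Write the labels of the bands in $F_A$ as $n$ and $n+m$. Then $k=a+b$ and $p=kn+bm$.

In $\pi_1(H)=\langle A,B\rangle$ we have $\mu=A^mB^u$, and $R$ is a product of $k$ factors, each equal to $A^nB^s$ or $A^{n+m}B^s$. Since $(R,\mu)$ is a cut system of $H'$,
$$\langle A,B\mid \mu,R\rangle=\pi_1(S^3)=1 .$$
So the classes $[\mu]=(m,u)$ and $[R]=(p,ks)$ form a basis of $H_1(H)$. This is equation $(*)$. As $s\ge2$, it implies
$$p>0,\qquad u\ne0,\qquad \gcd(m,n)=\gcd(s,u)=\gcd(a,b)=1 .$$
If $k\ge2$, it also implies $a,b>0$ and $m\ne0$. There are three cases.

**Case 1: $k=1$.** Here $(a,b)=(1,0)$ and $n=p\ge1$. If $n=1$, we can isotope $\alpha$ in $F_A$ to meet $R$ once. Then (D), applied to $N(R\cup\alpha)$, gives form (a). So $n\ge2$.

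Since $b=0$, the diagram of $R$ does not involve $m$. To obtain the numbers in the statement, add a multiple of $(n,s)$ to $(m,u)$ so that $0<u<s$. This preserves $(*)$, and $ms=un\pm1$ gives $m>0$.

**Case 2: $k\ge2$ and $m=1$.** After an isotopy supported in $F_A$, the curve $\mu$ meets $\alpha$ once. A boundary curve $\tau$ of $N(\alpha\cup\mu\cup\beta)$ is then homologous to $\pm\alpha\pm\beta$. So $|\tau\cdot\lambda|=1$ and $|\tau\cdot R|=p$.

Dehn twisting $\lambda$ about $\tau$ preserves the conclusions of Proposition 6, and it can change $R\cdot\lambda$ by any multiple of $p$. The minimality of $k$ therefore gives $2k\le p=kn+b$. Since $b<k$, we get $n\ge2$. Finally, $up=sk\pm1$ and $p\ge 2k$ give $0<u<s$.

**Case 3: $k\ge2$ and $m\ge2$.** Add the relations $A^m=B^u=1$ to the presentation above. Since $\gcd(m,n)=\gcd(s,u)=1$, we can use $y=A^n$ and $z=B^s$ as generators. The quotient is the triangle group
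$$\langle y,z\mid y^m=z^{|u|}=(yz)^k=1\rangle .$$
A triangle group with all three exponents at least $2$ is nontrivial, so $|u|=1$. Now $(*)$ gives $u=1$ and $p=msk\pm1$. Hence
$$kn=p-bm\ \ge\ 2mk-1-(k-1)m\ >\ km ,$$
and $n>m$.

### 4.3. The knot

The curve $\beta\subset\partial U$ meets the meridian $\mu$ of $U$ once, so it is isotopic to $K$ in $U$. It also lies on $\partial V_B$. Thus $K$ is an $s$-strand cable of the core $J$ of $V_B$. The cabling annulus is $\partial V_B\setminus\operatorname{int}N(\beta)$, with its interior pushed into $V_B$. It is bounded by two parallel copies of $\beta$.

*Cases 1 and 2.* Cutting $H$ along the disc bounded by $\alpha$ gives a regular neighbourhood of $J$. So the exterior of $J$ is $H'[\alpha]$.

In Case 1, the cut system $(R,\mu)$ meets $F_A$ in two arcs that cut it into a disc, so $\pi_1(F_A)\to\pi_1(H')$ is an isomorphism. In Case 2, $\alpha$ meets $\mu$ once. In both cases $\alpha$ belongs to a basis of $\pi_1(H')$. So $J$ has infinite cyclic group and is unknotted.

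The linking number of $J$ with $K$ is the class of $B$ in $H_1(H[R])=\mathbb Z^2/\langle(p,ks)\rangle\cong\mathbb Z$, which is $\pm p$. Thus $K$ is the $(p,s)$ torus knot. In Case 1, $p=n$.

*Case 3.* The curve $\lambda$ misses the arc $\mu\cap F_B$, so its label is $\pm u=\pm1$. It is therefore a longitude of $V_B$, and it is isotopic to $J$.

Since $u=1$, the curve $\mu$ meets a meridian of $V_B$ once, so $H[\mu]\subset S^3$ is a solid torus. The relation $A^mB=1$ shows that $\lambda$ winds $m$ times around it. The complementary solid torus is $H'$ cut along the disc bounded by $\mu$. It has meridian $R$, so $\lambda$ winds $k$ times around it. As $\lambda$ misses $\mu$, it lies on the common boundary of these two solid tori. Hence $J$ is the $(k,m)$ torus knot.

Orient $S^3$ so that this torus knot is positive. Its Heegaard torus and $\partial V_B$ both coincide with $\Sigma$ near $\lambda$, so $\lambda$ has slope $km$ on $\partial V_B$. Since $\beta$ meets $\lambda$ once, $\beta$ has slope $(msk\pm1)/s$. This completes the proof of Theorem 1. ∎

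## 5. Proof of Theorem 2

Suppose that a proper power curve misses $R$. In form (a), $H[R]$ is a solid torus. In form (b), Theorem 1 identifies the knot, and the cocore of the 2-handle is an unknotting tunnel. This proves one direction.

For the converse we use three standard results. A Heegaard surface is *strongly irreducible* if every essential disc on one side meets every essential disc on the other.

* **Handle addition** (Jaco [J]). If $R$ meets every essential disc of $H$, then $\partial H[R]$ is incompressible.
* **Essential intersection** (Schultens [S, Lemma 6]). In a compact orientable irreducible 3-manifold, a strongly irreducible Heegaard surface and an essential annulus can be isotoped to meet only in curves essential in both.
* **Torus knot surgery** (Moser [M]). For $s\ge2$, the $\pm1/s$ surgery on a nontrivial torus knot is Seifert fibred with three exceptional fibres. In particular, it is not simply connected.

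We also use the following observation.

**(D′)** *A curve that is nontrivial in $\pi_1(H)$ and misses an essential disc also misses an essential separating disc.*

To see this when the given disc is nonseparating, cut along it. The curve is nonseparating on the boundary of the resulting solid torus. So the two copies of the disc can be joined by a strip that misses the curve.

Now let $E=H[R]$ be one of the listed knot exteriors. Suppose first that $R$ misses an essential disc of $H$. Since $H_1(E)\cong\mathbb Z$, the curve $R$ is nontrivial in $\pi_1(H)$, so by (D′) we may assume that $R\subset F_A$. A curve of label $2$ in $F_B$ is then the required proper power curve.

So assume that $R$ meets every essential disc of $H$. By handle addition, $E$ is not a solid torus.

**The cabling annulus.** The manifold $E$ is now the exterior of a $(p,s)$ cable of a knot $J$, with $s\ge2$. Either $J$ is a nontrivial torus knot, or $J$ is trivial and $|p|\ge2$. The cabling annulus $Q$ is essential, and it cuts $E$ into a solid torus $V$ and a copy $X$ of the exterior of $J$. Let $q$ be the core of $Q$. By van Kampen's theorem,
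$$\Gamma:=\pi_1(E)/\langle\!\langle q\rangle\!\rangle\ \cong\ (\mathbb Z/s)\ *\ \big(\pi_1(X)/\langle\!\langle q\rangle\!\rangle\big).$$
The second factor is nontrivial, by homology if $|p|\ne1$ and by Moser's result otherwise. So $\Gamma$ is a nontrivial free product.

**The Heegaard splitting.** Push $H$ into the interior of $E$ and write $E=H\cup_\Sigma C$. Here $C$ is $\partial E\times I$ with a 1-handle attached, and $R$ bounds the cocore of this handle. By Lemma 3 with $F=\Sigma$, every nonseparating curve on $\Sigma$ that bounds a disc in $C$ is isotopic to $R$.

This splitting is strongly irreducible. Suppose that $D_1\subset H$ and $D_2\subset C$ are disjoint essential discs. Then $\partial D_2$ is not isotopic to $R$, so $D_2$ is separating and cuts a solid torus off $C$. Thus $\partial D_2$ bounds a one-holed torus $F\subset\Sigma$ that contains a copy of $R$. Since $\partial D_1$ cannot be isotoped off $R$, it is a nonseparating curve in $F$. By (D), $\partial F$ bounds an essential disc of $H$ missing $R$, a contradiction.

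**The proper power curve.** Isotope $Q$ to meet $\Sigma$ only in cores of $Q$, and in as few as possible. There is at least one. Otherwise $H$ would lie in $V$ or in $X$, which is impossible because $\pi_1(H)$ maps onto $\Gamma$.

Let $\beta$ be the intersection curve nearest to one end of $Q$. It is nontrivial in $\pi_1(E)$. The two pieces of $Q$ adjacent to it are an annulus $Q_0\subset C$ running to $\partial E$ and an annulus $Q_1\subset H$. Both are incompressible.

Among discs in $C$ with nonseparating boundary in $\Sigma$, choose one that meets $Q_0$ minimally. Any circle of intersection is trivial in $Q_0$, and any arc has both ends on $\beta$. Surgery along an innermost circle or an outermost arc in $Q_0$ would give another such disc with fewer intersections. So the disc misses $Q_0$. Its boundary is isotopic to $R$, so $\beta$ can be isotoped off $R$.

By minimality of $|Q\cap\Sigma|$, the annulus $Q_1$ is not parallel into $\Sigma$. An incompressible annulus in a handlebody is boundary-compressible, and boundary-compressing $Q_1$ therefore gives an essential disc of $H$ that misses $\beta$. By (D′), $\beta$ misses an essential separating disc.

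Finally, $\beta$ bounds no disc in $H$, and it is not primitive in $H$. If it were primitive, $\Gamma$ would be a quotient of $\pi_1(H)/\langle\!\langle\beta\rangle\!\rangle\cong\mathbb Z$, and hence cyclic. So $\beta$ is a proper power curve disjoint from $R$. ∎
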